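\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\ve{\varepsilon}
\newcommand\av[2]{\langle f\rangle_{#1,\,#2}}
\DeclareMathOperator{\Mu}{Mu}
\DeclareMathOperator{\Nuu}{Nu}
\DeclareMathOperator{\PBMO}{PBMO}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\dashint{\Xint-}
\setlist[enumerate]{label=\upshape(\alph*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
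\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic median porosity and distance functions]{Parabolic median porous sets and parabolic Muckenhoupt distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the sets $E\subset\R^{n+1}$ for which a negative power of the parabolic distance to $E$ is a parabolic Muckenhoupt $A_q$ weight, $1<q<\infty$, both with and without time lag. For $n=0$, both characterizations reduce to a theorem of Goksan and Uriarte-Tuero on one-sided median porous sets; for $n\ge1$, they differ. The two median parameters may be any $s<t$, and we show that $s=t$ is not enough. For each fixed $q$, we determine all admissible powers, positive and negative. The main tool is a description of parabolic BMO by differences of medians. Its constant has the optimal order as $t-s\to0$ on the line and for scaling exponents $1<p\le2$, which include that of the heat equation.
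\end{abstract}

\maketitle

\section{Introduction}

Let $d_E$ be the distance to a nonempty set $E$. Whether $d_E^{-\alpha}$ is a Muckenhoupt weight depends on how the holes of $E$ are distributed. In Euclidean space, $d_E^{-\alpha}\in A_1$ for some $\alpha>0$ exactly when $E$ is weakly porous, by work of Vasin \cite{V} and of Anderson, Lehrb\"ack, Mudarra and V\"ah\"akangas \cite{ALMV}. For $A_q$ with $q>1$, the corresponding condition is the median porosity of Pasquariello and Uriarte-Tuero \cite{PU}; see also G\'omez Vargas \cite{G}.

For Sawyer's one-sided classes $A_q^+$ on the line \cite{S}, the case $q=1$ is due to Aimar, G\'omez, G\'omez Vargas and Mart\'in-Reyes \cite{AGGM}. The case $q>1$ is the main theorem of Goksan and Uriarte-Tuero \cite{GU}.

\begin{theorem}[\cite{GU}]\label{thm_GU}
Let $\emptyset\ne E\subset\R$ and $1<q<\infty$. Then $d_E^{-\alpha}\in A_q^+$ for some $\alpha>0$ if and only if $E$ is $(s,t)$-right median porous for some, or equivalently all, $0<s<t<1$.
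\end{theorem}

The higher-dimensional counterparts of Sawyer's classes are the parabolic classes of Kinnunen and Saari \cite{KS}. They live on $\R^{n+1}$, where time scales like the $p$th power of space for a fixed $p>1$, and they compare a box $B$ with a later box $B^\theta$, separated from it by a time lag $\theta\ge0$. All positive lags give the same class, which we denote by $A_q^+$. The class without lag is $A_q^+(0)\subset A_q^+$. From now on, $d_E$ is the parabolic distance. Lahdelma, Myyryl\"ainen and V\"ah\"akangas settled the case $q=1$, after Kong, Yang and Yuan \cite{KYY1} had proved one implication.

\begin{theorem}[\cite{LMV}]
Let $E\subset\R^{n+1}$ be nonempty and closed. Then $d_E^{-\alpha}\in A_1^+$ for some $\alpha>0$ if and only if $E$ is parabolic weakly porous.
\end{theorem}

To our knowledge, the case $q>1$ has not been treated for any $n\ge1$. We solve it here. Let $L_s(E,B)$ be the largest size such that $E$-free boxes of at least that size fill a proportion $1-s$ of $B$. Forward median porosity asks that $L_s(E,B)\gtrsim L_t(E,B^\theta)$; see Definition \ref{def_porous}.

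\begin{theorem}\label{thm_main}
Let $n\ge0$ and $\emptyset\ne E\subset\R^{n+1}$. The following are equivalent:
\begin{enumerate}
\item $d_E^{-\alpha}\in A_q^+$ for some $1<q<\infty$ and some $\alpha>0$.
\item For each $1<q<\infty$, there is $\alpha>0$ with $d_E^{-\alpha}\in A_q^+$.
\item $E$ is $(s,t)$-forward median porous with lag $\theta$ for some $0<s<t<1$ and $\theta\ge0$.
\item $E$ is $(s,t)$-forward median porous with lag $\theta$ for all $0<s<t<1$ and $\theta\ge0$.
\end{enumerate}
\end{theorem}

Since $\theta=0$ is allowed in (c) and (d), porosity without lag describes the weights \emph{with} lag. The weights without lag require a second condition, which also compares $B$ with the spatial translates of $B^0$, at a polynomial cost.

\begin{theorem}\label{thm_nolag}
Let $n\ge0$ and $\emptyset\ne E\subset\R^{n+1}$. The following are equivalent:
\begin{enumerate}
\item $d_E^{-\alpha}\in A_q^+(0)$ for some $1<q<\infty$ and some $\alpha>0$.
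\item For each $1<q<\infty$, there is $\alpha>0$ with $d_E^{-\alpha}\in A_q^+(0)$.
\item $E$ is strongly $(s,t)$-forward median porous for some $0<s<t<1$.
\item $E$ is strongly $(s,t)$-forward median porous for all $0<s<t<1$.
\end{enumerate}
If $n\ge1$, these conditions are strictly stronger than those of Theorem \ref{thm_main}.
\end{theorem}

For $n=0$, each of these two theorems contains Theorem \ref{thm_GU}. The range $s<t$ cannot be enlarged, even on the line.

\begin{theorem}\label{thm_end}
For each $n\ge0$, there is a nonempty closed null set $E\subset\R^{n+1}$ such that $L_s(E,B)\approx_{s,\theta}L_s(E,B^\theta)$ for all $0<s<1$, $\theta\ge0$ and boxes $B$, but $d_E^{-\alpha}\notin A_q^+$ for all $\alpha>0$ and $1<q<\infty$.
\end{theorem}

Behind these results is a statement about arbitrary functions. With $M_s$ denoting the $s$-median, put
\[
[f]_{s,t,\theta}=\sup_B\bigl(M_t(f,B)-M_s(f,B^\theta)\bigr)^+,
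\qquad
\nu=\begin{cases}1&\text{if }n=\theta=0,\\ \max\{2,p'\}&\text{otherwise,}\end{cases}
\]
where $p'=p/(p-1)$.

\begin{theorem}\label{thm_BMO}
Let $0<s<t<1$, $\theta\ge0$ and $\theta'>0$. For every measurable $f:\R^{n+1}\to\R$,
\[
c\,[f]_{s,t,\theta}\le\|f\|_{\PBMO(\theta')}\le C(t-s)^{-\nu}[f]_{s,t,\theta},
\]
where $c=c(n,p,\theta,\theta',s,t)>0$ and $C=C(n,p,\theta,\theta')$. The exponent $\nu$ is optimal if $n=\theta=0$, and also if $n\ge1$ and $1<p\le2$.
\end{theorem}

For $n\ge1$ and $p>2$, we show only that the best exponent lies in $[p',2]$; its value remains open. Characterizations with arbitrary $s<t$ were known for ordinary BMO \cite{PU} and for one-sided BMO on the line \cite{GU}, where the proof gives the bound above with an extra factor $\log(1/(t-s))$. In the parabolic setting, Kinnunen, Myyryl\"ainen and Yang \cite{KMY} treated medians with a small parameter, which corresponds to $s$ near $0$ and $t$ near $1$. A recent characterization by one-sided averages is in \cite{KYY2}.

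Finally, we find the admissible exponents. In the two-sided setting this was done in \cite{ALMV,PU}. On the line, \cite{GU} gives the positive exponents for $A_1^+$ and for $\bigcup_qA_q^+$, but not for a prescribed $q>1$. That case needs two quantities: $\Mu^\pm(E)$ measures the scarcity of unusually small holes, and $\Nuu^\pm(E)$ that of unusually large ones (Definition \ref{def_exp}).

\begin{theorem}\label{thm_exp}
Let $n\ge0$, $\emptyset\ne E\subset\R^{n+1}$, $1<q<\infty$ and $\alpha\ne0$. Then $d_E^{-\alpha}\in A_q^+$ if and only if
\[
-\min\{(q-1)\Mu^-(E),\Nuu^-(E)\}<\alpha<\min\{\Mu^+(E),(q-1)\Nuu^+(E)\}.
\]
\end{theorem}

We now outline the method. As in \cite{GU}, we prove a John--Nirenberg inequality from a bound on median differences and apply it to $-\log d_E$. The proof in \cite{GU} decomposes an open subset of $\R$ into intervals, which has no analogue here. Instead, we observe that each step forward in time raises the density of a superlevel set by $t-s$, at the price of lowering the level. This gain pays for moving or enlarging the box by a relative amount comparable to $t-s$. Starting from a density point, we let a box grow in this way until the density drops. At that moment, a proportion of the box must lie between two consecutive levels, and a covering by boxes stretched in time gives exponential decay.

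Chaining through small boxes is a standard use of $p>1$ (see \cite{KS,KM,LMV}), and small spatial shifts are also exploited in \cite{KYY2}. The iteration over levels is in the spirit of the growth lemma of Krylov and Safonov \cite{KrS}. The comparison between hole sizes and medians of $d_E$ follows an idea of \cite{PU,GU}.

Section \ref{sec_prelim} fixes the notation. Section \ref{sec_JN} contains the John--Nirenberg inequality and its consequences for functions, which are transferred to sets in Section \ref{sec_main}. Section \ref{sec_ex} gives the counterexamples, Section \ref{sec_exp} proves Theorem \ref{thm_exp}, and Section \ref{sec_extra} proves the optimality in Theorem \ref{thm_BMO}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Boxes and distance functions}

Fix an integer $n\ge0$ and $1<p<\infty$; constants may always depend on them. We write $z=(x,\tau)\in\R^n\times\R$, use the maximum norm $|x|$ on $\R^n$, and set
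\[
d(z,z')=\max\{|x-x'|,|\tau-\tau'|^{1/p}\}.
\]
A \emph{box} $B=B(z,r)$ is an open ball for this metric. For $\theta\ge0$, let
\[
B^\theta=B+(0,2(1+\theta)r^p).
\]
Thus $B^0$ sits directly on top of $B$. The \emph{density} of a set $A$ in $U$ is $|A\cap U|/|U|$. We put $d_E(z)=\inf_{z'\in E}d(z,z')$ and $E_\ell=\{d_E<\ell\}$. When $n=0$, boxes are intervals and $d_E$ is the usual distance raised to the power $1/p$, so $p$ merely rescales $\alpha$.

\subsection{\texorpdfstring{$A_q$}{Aq} weights and BMO}

A \emph{weight} is a locally integrable function that is positive almost everywhere. For $1<q<\infty$ and $\theta\ge0$, a weight $w$ belongs to $A_q^+(\theta)$ if
\[
\sup_B\Bigl(\dashint_Bw\Bigr)\Bigl(\dashint_{B^\theta}w^{-1/(q-1)}\Bigr)^{q-1}<\infty .
\]
Reversing time gives $A_q^-(\theta)$, and $w\in A_q^+(\theta)$ if and only if $w^{-1/(q-1)}\in A_{q'}^-(\theta)$, where $q'=q/(q-1)$. We also set
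\[
\|f\|_{\PBMO(\theta)}=\sup_B\inf_{c\in\R}\Bigl(\dashint_B(f-c)^++\dashint_{B^\theta}(c-f)^+\Bigr).
\]
After a linear change of time, these are the classes $A_q^+(\gamma)$ and $\PBMO^-(\gamma)$ of \cite{KS,KYY2}, with $\theta=2\gamma/(1-\gamma)$. We use the following known facts.

\begin{proposition}\label{prop_known}
Let $1<q<\infty$.
\begin{enumerate}
\item The class $A_q^+(\theta)$ is the same for all $\theta>0$. We denote it by $A_q^+$.
\item If $w\in A_q^+$, there are $\eta,C>0$ with $\dashint_Bw^{1+\eta}\le C(\dashint_{B^0}w)^{1+\eta}$ for all $B$.
\item If $w\in A_q^+$, then $w^{1+\eta}\in A_q^+$ for some $\eta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is \cite[Theorem 3.1]{KM}, and (b) is \cite[Theorem 5.2]{KS}; see also \cite[Theorem 5.2]{KM}. (If $n=0$, add a dummy space variable.) For (c), apply (b) to $w$ on $B,B^0$, its time reversal to $w^{-1/(q-1)}$ on $B^2,B^3$, and the $A_q^+(1)$ condition on $B^0,B^2$. This gives $w^{1+\eta}\in A_q^+(3)$ for small $\eta$.
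\end{proof}

For $n=0$, the class $A_q^+$ coincides with Sawyer's class $A_q^+(0)$ \cite{RT}. It is convenient to write
\[
\av{\alpha}{U}=\frac1\alpha\log\dashint_Ue^{\alpha f}\qquad(\alpha\ne0).
\]
This quantity increases with $\alpha$, by Jensen's inequality. For $\alpha>0$, the $A_q^+(\theta)$ condition for $e^{\alpha f}$ reads
\begin{equation}\label{eq_Aq}
\sup_B\bigl(\av{\alpha}{B}-\av{-\alpha/(q-1)}{B^\theta}\bigr)<\infty .
\end{equation}

\subsection{Medians}

Functions are measurable and finite almost everywhere. For $0<|U|<\infty$ and $0<s<1$, let
\[
M_s(f,U)=\sup\{\lambda:|\{f<\lambda\}\cap U|\le s|U|\}.
\]
Medians increase with $s$ and with $f$, and they commute with continuous increasing maps.

\begin{lemma}\label{lem_med}
Let $0<s<t<1$ and $\alpha,\beta>0$.
\begin{enumerate}
\item $M_s(f,U)\ge\lambda$ if and only if $\{f\ge\lambda\}$ has density at least $1-s$ in $U$. The set $\{f\le M_s(f,U)\}$ has density at least $s$ in $U$.
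\item $M_{1-t}(-f,U)\le-M_s(f,U)\le M_{1-s}(-f,U)$.
\item $\av{-\beta}{U}-\beta^{-1}\log\frac1s\le M_s(f,U)\le\av{\alpha}{U}+\alpha^{-1}\log\frac1{1-s}$.
\item If $|U\cap V|\ge(1-\eta)\max\{|U|,|V|\}$, then the densities of any set in $U$ and in $V$ differ by at most $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from continuity of measure. Part (b) follows from (a), and (c) from (a) and Chebyshev's inequality. For (d), the normalized Lebesgue measures on $U$ and $V$ have a common part of mass at least $1-\eta$.
\end{proof}

Part (a) and Chebyshev's inequality also give
\begin{equation}\label{eq_cheb}
[f]_{1/4,3/4,\theta}\le4\|f\|_{\PBMO(\theta)}.
\end{equation}

\subsection{Notions of porosity}

For $z\in B$, let $\omega_B(z)$ be the supremum of the radii of the boxes $P$ with $z\in P\subset B\setminus E$, or $0$ if there are none. This function is lower semicontinuous and is bounded by the radius of $B$. Define
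\[
L_s(B)=L_s(E,B)=M_s(\omega_B,B).
\]

\begin{definition}\label{def_porous}
Let $0<s<t<1$ and $\theta\ge0$. A set $E$ with $|\bar E|=0$ is
\begin{enumerate}
\item \emph{$(s,t)$-forward median porous with lag $\theta$} if there is $\delta>0$ such that $L_s(B)\ge\delta L_t(B^\theta)$ for all boxes $B$;
\item \emph{strongly $(s,t)$-forward median porous} if there are $\delta,N>0$ such that
\[
L_s(B)\ge\delta(1+|y|/r)^{-N}L_t\bigl(B^0+(y,0)\bigr)
\]
for all $B=B(z,r)$ and $y\in\R^n$.
\end{enumerate}
\end{definition}

If $n=0$, then $2\omega_B(z)^p$ is the length of the component of $B\setminus\bar E$ containing $z$, and $2L_s(B)^p$ is the quantity called $L_s(E,B)$ in \cite{GU}. In that case, both (b) and (a) with $\theta=0$ are exactly right median porosity.

\section{Characterizations of \texorpdfstring{$A_q^+$}{Aq+} and parabolic BMO}\label{sec_JN}

For $z_0=(x_0,\tau_0)$, $r>0$ and $\Lambda\ge2$, let
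\[
P^\pm_\Lambda(z_0,r)=\{(x,\tau):|x-x_0|<\Lambda r,\ \Lambda^{-1}r^p<\pm(\tau-\tau_0)<\Lambda r^p\}.
\]
We first prove a one-sided estimate in a normalized situation. In the next two lemmas, we assume $[f]_{s,t,\theta}\le1$ and write
\[
\ve=t-s,\qquad \kappa=\frac{\ve}{2(n+p)},\qquad h=2(1+\theta),\qquad \Omega=P^-_{2\Lambda}(0,1).
\]
Note that $\kappa<1/2$. Define $\rho\in(0,1)$ by
\[
\rho^{p-1}=\frac{\kappa}{(4\Lambda h)^2}\quad\text{if }n\ge1,\qquad\qquad
\rho^{p}=\frac{\kappa}{(4\Lambda h)^2}\quad\text{if }n=0 .
\]
In both cases $\rho^p\le\kappa/(4\Lambda h)^2$. Let $K_0=1+2\Lambda\rho^{-p}$. It is comparable to $\ve^{-p'}$ if $n\ge1$, and to $\ve^{-1}$ if $n=0$.

\begin{lemma}\label{lem_chain}
If $z\in\Omega$ and $0<r\le\rho$, then
\[
M_t(f,B(z,r))\le M_t(f,B(0,\rho))+K_0+\kappa^{-1}\log(\rho/r).
\]
\end{lemma}

\begin{proof}
Call $B'$ a \emph{successor} of a box $B$ of radius $r$ if either
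\begin{itemize}
\item $B'$ is concentric with $B^\theta$ and has radius in $[r,e^\kappa r]$, or
\item $B'=B^\theta+(y,u)$ with $|y|\le\kappa r$ and $|u|\le\kappa r^p$.
\end{itemize}
In both cases $|B^\theta\cap B'|\ge(1-\ve/2)\max\{|B^\theta|,|B'|\}$. By Lemma \ref{lem_med}(a) and (d),
\[
M_t(f,B)\le M_s(f,B^\theta)+1\le M_t(f,B')+1.
\]
So it suffices to join $B(z,r)$ to $B(0,\rho)$ by a short chain of successors.

First use successors of the first kind, with radii $r_j=\min\{e^{j\kappa}r,\rho\}$. They reach radius $\rho$ in $J=\lceil\kappa^{-1}\log(\rho/r)\rceil$ steps. Meanwhile the centre advances in time by
\[
h\sum_{j<J}r_j^p\le\frac{h\rho^p}{1-e^{-\kappa}}\le\frac{2h\rho^p}{\kappa}\le\frac1{4\Lambda}.
\]
We have thus reached a box $B((x,-T),\rho)$ with $|x|<2\Lambda$ and $1/(4\Lambda)\le T\le2\Lambda$.

Now move the centre to the origin in $k=\lfloor T/(h\rho^p)\rfloor$ equal steps. We have
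\[
\frac{2\Lambda h}{\kappa}\le\frac1{8\Lambda h\rho^p}\le k\le\frac{2\Lambda}{\rho^p}.
\]
Each step differs from the translation by $(0,h\rho^p)$ by at most $h\rho^p/k\le\kappa\rho^p$ in time. If $n\ge1$, then $k\ge2\Lambda h/(\kappa\rho)$, so the spatial displacement in each step is at most $2\Lambda/k\le\kappa\rho$. Hence these are successors of the second kind. The whole chain has $J+k$ steps.
\end{proof}

\begin{lemma}\label{lem_JN}
There is $C=C(n,p,\theta,\Lambda)$ such that, for all $\lambda>0$,
\[
|\{z\in P^-_\Lambda(0,1):f(z)>M_t(f,B(0,\rho))+\lambda\}|\le C\exp(-\ve^\nu\lambda/C).
\]
\end{lemma}

\begin{proof}
We may assume $M_t(f,B(0,\rho))=0$. Let $H=4$ if $n=\theta=0$, and $H=3h/\kappa$ otherwise. The stretched boxes
\[
T(z,r)=z+\{(y,u):|y|<r,\ |u|<Hr^p\}
\]
are the balls of the metric $\max\{|x-x'|,(|\tau-\tau'|/H)^{1/p}\}$. For integers $k\ge0$, put
\[
\lambda_k=K_0+\kappa^{-1}\log H+k,\qquad\rho_k=\rho e^{-\kappa k}/H.
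\]
By Lemma \ref{lem_chain},
\begin{equation}\label{eq_small}
z\in\Omega,\quad r\le\rho,\quad M_t(f,B(z,r))\ge\lambda_k\quad\Longrightarrow\quad r\le\rho_k.
\end{equation}
Define the decreasing sets
\[
\Omega_k=P^-_\Lambda(0,1)+\Bigl\{(y,u):|y|<\sum_{j\ge k}\rho_j,\ |u|<H\sum_{j\ge k}\rho_j^p\Bigr\}.
\]
We have $H\sum_j\rho_j^p\le2\rho^p/\kappa\le1/(2\Lambda)$, and $\sum_j\rho_j\le2\rho/(\kappa H)\le1$ if $n\ge1$. Therefore $\Omega_0\subset\Omega$. Also $T(z,\rho_k)\subset\Omega_k$ whenever $z\in\Omega_{k+1}$. Let
\[
F_k=\{f\ge\lambda_k\},\qquad D_k=F_k\setminus F_{k+1},\qquad a_k=|F_k\cap\Omega_k|.
\]

We claim that for almost every $z\in F_{k+1}\cap\Omega_{k+1}$, there is $r\le\rho_k$ with
\begin{equation}\label{eq_claim}
|T(z,r)|\le\frac{2H}{\ve}\,|D_k\cap T(z,r)|.
\end{equation}
By the Lebesgue differentiation theorem for the metric $d$, we may assume that there is $B_0=B(z,r_0)$ with $r_0\le\rho_k$ and $M_t(f,B_0)\ge\lambda_{k+1}$. Define boxes $B_j$, with radii $r_j$, as follows. If $n=\theta=0$, let $B_{j+1}$ be the smallest interval containing $B_j\cup B_j^0$. Otherwise, let $B_{j+1}$ be concentric with $B_j^\theta$ and have radius $e^\kappa r_j$. In both cases, the radii grow geometrically, $r_{j+1}\le2r_j$, and $T(z,r_j)$ contains $B_j^\theta$ and the centre of $B_{j+1}$. Indeed, in the first case all $B_j$ have the same left endpoint, and in the second case $h\sum_{i\le j}r_i^p+r_j^p\le Hr_j^p$.

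If $r_j\le\rho_k$, then $B_{j+1}$ has its centre in $\Omega$ and radius at most $\rho$. By \eqref{eq_small}, either $r_{j+1}\le\rho_k$ or $M_t(f,B_{j+1})<\lambda_{k+1}$. Since $r_j\to\infty$, there is $j$ with
\[
r_j\le\rho_k,\qquad M_t(f,B_j)\ge\lambda_{k+1}>M_t(f,B_{j+1}).
\]
The hypothesis gives $M_s(f,B_j^\theta)\ge\lambda_k$, so $F_k$ has density at least $1-s$ in $B_j^\theta$. On the other hand, $F_{k+1}$ has density less than $1-t$ in $B_{j+1}$. It follows that its density in $B_j^\theta$ is less than $1-t+\ve/2$. When $n=\theta=0$, this is because its density in the other half $B_j$ is at least $1-t$; otherwise, use Lemma \ref{lem_med}(d). Thus $D_k$ has density at least $\ve/2$ in $B_j^\theta$. As $|T(z,r_j)|=H|B_j^\theta|$, this proves \eqref{eq_claim}.

By the $5r$-covering lemma, there are disjoint stretched boxes $T(z_i,r_i)\subset\Omega_k$ satisfying \eqref{eq_claim} such that the $T(z_i,5r_i)$ cover almost all of $F_{k+1}\cap\Omega_{k+1}$. With $\Gamma=2\cdot5^{n+p}H/\ve$, we obtain
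\[
a_{k+1}\le\Gamma\,|D_k\cap\Omega_k|\le\Gamma(a_k-a_{k+1}).
\]
Hence $a_k\le(1+1/\Gamma)^{-k}|\Omega|$. Both $\Gamma$ and $\lambda_0$ are at most $C\ve^{-\nu}$, and $P^-_\Lambda(0,1)\subset\Omega_k$ for all $k$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm_JN}
Let $0<s<t<1$, $\theta\ge0$, $\Lambda\ge2$ and $A>0$, and suppose $[f]_{s,t,\theta}\le A$. For all $z_0$ and $r$, there is $c\in\R$ such that, for $P^\pm=P^\pm_\Lambda(z_0,r)$ and all $\lambda>0$,
\[
|\{f>c+\lambda\}\cap P^-|+|\{f<c-\lambda\}\cap P^+|\le Cr^{n+p}\exp\Bigl(-\frac{(t-s)^\nu\lambda}{CA}\Bigr),
\]
where $C=C(n,p,\theta,\Lambda)$.
\end{theorem}

\begin{proof}
By translation and scaling, assume $z_0=0$ and $r=A=1$. Let $\eta=(t-s)/3$ and $\tilde f(x,\tau)=-f(x,-\tau)$. Clearly $[f]_{s,s+\eta,\theta}\le1$. By Lemma \ref{lem_med}(b),
\[
M_{1-t+\eta}(-f,B^\theta)-M_{1-t}(-f,B)\le M_t(f,B)-M_s(f,B^\theta)\le1,
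\]
so $[\tilde f]_{1-t,1-t+\eta,\theta}\le1$. Apply Lemma \ref{lem_JN} to both functions. In each case the parameters differ by $\eta$, so the box $B_*=B(0,\rho)$ is the same. Take $c=M_{s+\eta}(f,B_*)$. Since $s+\eta<t-\eta$, Lemma \ref{lem_med}(b) gives $M_{1-t+\eta}(\tilde f,B_*)\le-c$. The two estimates therefore bound the two terms.
\end{proof}

Integrating this inequality gives the following.

\begin{corollary}\label{cor_JN}
Suppose $[f]_{s,t,\theta}<\infty$ with $s<t$, and let $\Lambda\ge2$. There are $\alpha_0,C>0$ such that, for $0<\alpha\le\alpha_0$,
\[
\av{\alpha}{U}\le\av{-\alpha}{V}+C
\]
whenever $U\subset P_\Lambda^-(z_0,r)$ and $V\subset P_\Lambda^+(z_0,r)$ have measure at least $r^{n+p}/\Lambda$. Moreover, $e^{\pm\alpha f}$ is locally integrable.
\end{corollary}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm_BMO}]
Let $B$ have radius $r$, and let $z_0$ be the midpoint of the centres of $B$ and $B^{\theta'}$. For $\Lambda=\max\{2+\theta',1/\theta'\}$, we have $B\subset P^-_\Lambda(z_0,r)$ and $B^{\theta'}\subset P^+_\Lambda(z_0,r)$. Integrating Theorem \ref{thm_JN} in $\lambda$ gives the second inequality.

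For the first, \eqref{eq_cheb} allows us to apply Theorem \ref{thm_JN} with parameters $(1/4,3/4,\theta')$ and any $A>4\|f\|_{\PBMO(\theta')}$. Take $z_0$ midway between the centres of $B$ and $B^\theta$, and $\Lambda\ge2+\theta$ with $1/\Lambda<\min\{s,1-t\}$. Then $P^-$ and $P^+$ contain all but a proportion $1/(2\Lambda)$ of $B$ and $B^\theta$, respectively. Hence $M_t(f,B)\le c+CA$ and $M_s(f,B^\theta)\ge c-CA$.
\end{proof}

\begin{proposition}\label{prop_lag}
The following are equivalent:
\begin{enumerate}
\item $e^{\alpha f}\in A_q^+$ for some $1<q<\infty$ and $\alpha>0$.
\item For each $1<q<\infty$, there is $\alpha>0$ with $e^{\alpha f}\in A_q^+$.
\item $[f]_{s,t,\theta}<\infty$ for some $0<s<t<1$ and $\theta\ge0$.
\item $[f]_{s,t,\theta}<\infty$ for all $0<s<t<1$ and $\theta\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq_Aq} and Lemma \ref{lem_med}(c), (a) implies (c). The inequalities just proved show that (c) and (d) are equivalent. If (c) holds, Corollary \ref{cor_JN} with $U=B$ and $V=B^1$ gives \eqref{eq_Aq} for $\alpha=\alpha_0\min\{1,q-1\}$. Thus (b) holds, and (b) trivially implies (a).
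\end{proof}

Without lag, the relevant condition is
\begin{equation}\label{eq_lat}
M_t(f,B)-M_s\bigl(f,B^0+(y,0)\bigr)\le C\log(2+|y|/r)\quad\text{for all }B=B(z,r),\ y\in\R^n.
\end{equation}

\begin{proposition}\label{prop_nolag}
If $e^{\alpha f}\in A_q^+(0)$ for some $\alpha>0$ and $1<q<\infty$, then \eqref{eq_lat} holds for all $0<s<t<1$. If \eqref{eq_lat} holds for some $0<s<t<1$, then for each $1<q<\infty$ there is $\alpha>0$ with $e^{\alpha f}\in A_q^+(0)$.
\end{proposition}

\begin{proof}
There is a box $\hat B$ of radius $r+|y|$ with $B\subset\hat B$ and $B^0+(y,0)\subset\hat B^0$. Passing to these larger boxes changes the relevant averages by a factor of at most $(1+|y|/r)^{n+p}$. The first assertion thus follows from \eqref{eq_Aq} and Lemma \ref{lem_med}(c).

Now assume \eqref{eq_lat}. Taking $y=0$ shows that Corollary \ref{cor_JN} applies. The hypothesis is invariant under translations and parabolic dilations, so we need only estimate the $A_q^+(0)$ expression for $B=Q\times(-2,0)$, where $Q=(-1,1)^n$. For $x\in Q$, $j\ge0$ and $r_j=2^{-j}$, let
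\[
W_j^\pm(x)=\{(x',\tau):|x'-x|<r_j,\ 2r_{j+1}^p<\pm\tau<2r_j^p\},\qquad B_j^\pm(x)=B((x,\pm r_j^p),r_j).
\]
Corollary \ref{cor_JN}, with $\Lambda$ depending only on $n$ and $p$, applies to $U=W_j^-(x)$ and each of the sets $V=W_{j+2}^-(x)$, $W_{j+3}^-(x)$, $B_{j+2}^-(x)$. These estimates can be chained, because $\av{-\alpha_0}{V}\le\av{\alpha_0}{V}$. Every integer greater than $1$ is a sum of twos and threes, so Lemma \ref{lem_med}(c) gives
\[
\av{\alpha_0}{W_j^-(x)}\le M_t(f,B_k^-(x))+Ck\qquad(k\ge j+4).
\]
Symmetrically, $\av{-\alpha_0}{W_l^+(x')}\ge M_s(f,B_k^+(x'))-Ck$ for $k\ge l+4$. Take $k=j+l+4$ and apply \eqref{eq_lat} to $B_k^-(x)$ with $y=x'-x$. For $0<\alpha\le\alpha_0$ and $x,x'\in Q$, we get
\[
\av{\alpha}{W_j^-(x)}-\av{-\alpha}{W_l^+(x')}\le C_1(j+l+1).
\]
Up to a null set, $B$ is the disjoint union of the sets $W_j^-(x)$, where $j\ge0$ and $x$ runs over the centres of the dyadic subcubes of $Q$ of generation $j$. Those of generation $j$ have total measure at most $2^{-jp}|B|$. The same holds for $B^0$ and the sets $W_l^+(x')$. Therefore
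\[
\dashint_Be^{\alpha f}\,\dashint_{B^0}e^{-\alpha f}\le\sum_{j,l\ge0}2^{-(j+l)p}e^{\alpha C_1(j+l+1)},
\]
which is finite if $\alpha C_1<\log2$. Replacing $\alpha$ with $\alpha\min\{1,q-1\}$ gives \eqref{eq_Aq} with $\theta=0$.
\end{proof}

\section{\texorpdfstring{$A_q^+$}{Aq+} is equivalent to forward median porosity}\label{sec_main}

\begin{lemma}\label{lem_dist}
Let $E\ne\emptyset$, let $B$ have radius $r$, and let $0<s<s'<1$. Then
\[
\tfrac12\min\{M_s(d_E,B),r\}\le L_s(B)\le\frac{n+1}{s'-s}\,M_{s'}(d_E,B).
\]
In particular, $L_s(B)>0$ if $|\bar E|=0$.
\end{lemma}

\begin{proof}
If $z\in B$ and $0<\ell\le\frac12\min\{d_E(z),r\}$, there is a box $P$ of radius $\ell$ with $z\in P\subset B$, and any such box misses $E$. Hence $\omega_B\ge\frac12\min\{d_E,r\}$, which gives the first inequality.

For the second, let $0<\ell<L_s(B)$, and let $Z$ be the set of centres of the boxes of radius $\ell$ contained in $B\setminus E$. The set $U=Z+B(0,\ell)$ contains $\{\omega_B>\ell\}$, so $|U|\ge(1-s)|B|$. Let $\eta=(s'-s)/(n+1)$ and $U'=Z+(1-\eta)B(0,\ell)$, where the dilation is Euclidean. Then $d_E\ge\eta\ell$ on $U'$.

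For $Y\subset\R$ and $0<b<a$, we have $|Y+(-a,a)|\le(a/b)|Y+(-b,b)|$, because every component of $Y+(-b,b)$ has length at least $2b$. Applying this in one coordinate at a time, with Fubini's theorem, gives
\[
|U'|\ge(1-\eta)^{n+1}|U|\ge(1-s')|B|.
\]
Thus $M_{s'}(d_E,B)\ge\eta\ell$.
\end{proof}

\begin{lemma}\label{lem_transfer}
Let $E\ne\emptyset$, $|\bar E|=0$, $f=-\log d_E$ and $0<s<t<1$. There are $0<\sigma_i<\sigma_i'<1$ $(i=1,2)$ and $C$, depending only on $n,s,t$, with the following property. If $B$ and $B'$ have radius $r$ and their centres are within distance $Dr$, where $D\ge1$, then
\begin{align}
M_{\sigma_1'}(f,B)-M_{\sigma_1}(f,B')&\le\log^+\frac{L_t(B')}{L_s(B)}+\log D+C,\label{eq_t1}\\
\log\frac{L_t(B')}{L_s(B)}&\le\bigl(M_{\sigma_2'}(f,B)-M_{\sigma_2}(f,B')\bigr)^++C.\label{eq_t2}
\end{align}
\end{lemma}

\begin{proof}
Fix $s<s'<s''<t<t'<t''<1$. Let $m=M_t(d_E,B')$ and $\delta=\min\{1,L_s(B)/L_t(B')\}$. If $m\ge6Dr$, then $d_E\ge m/2$ on $B$, since $d_E$ is $1$-Lipschitz and $d_E\ge m$ somewhere in $B'$. If $m<6Dr$, Lemma \ref{lem_dist} gives
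\[
M_{s'}(d_E,B)\gtrsim L_s(B)\ge\delta L_t(B')\ge\frac{\delta m}{12D}.
\]
In both cases $M_{s'}(d_E,B)\gtrsim\delta m/D$. Taking logarithms and using Lemma \ref{lem_med}(b), we get \eqref{eq_t1} with $\sigma_1=1-t$ and $\sigma_1'=1-s''$.

Next let $\sigma_2=1-t''$ and $\sigma_2'=1-s$, and let $\Delta$ be the first term on the right of \eqref{eq_t2}. By Lemmas \ref{lem_med}(b) and \ref{lem_dist},
\[
M_s(d_E,B)\ge e^{-\Delta}M_{t'}(d_E,B')\gtrsim e^{-\Delta}L_t(B').
\]
Since also $r\ge L_t(B')$, Lemma \ref{lem_dist} yields $L_s(B)\gtrsim e^{-\Delta}L_t(B')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} and of the equivalences in Theorem \ref{thm_nolag}]
Each of the conditions implies $|\bar E|=0$, so $f=-\log d_E$ is finite almost everywhere, and $d_E^{-\alpha}=e^{\alpha f}$. In both theorems, it suffices to show that (a) implies (d) and that (c) implies (b).

For Theorem \ref{thm_main}, take $B'=B^\theta$ and $D=2(1+\theta)$. Proposition \ref{prop_lag} and \eqref{eq_t2} show that (a) implies (d). Inequality \eqref{eq_t1} and Proposition \ref{prop_lag} show that (c) implies (b). For Theorem \ref{thm_nolag}, take $B'=B^0+(y,0)$ and $D=2+|y|/r$, and use Proposition \ref{prop_nolag} in the same way.
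\end{proof}

\section{Examples}\label{sec_ex}

Strong porosity implies porosity with lag $0$. The following example shows that the converse fails, and so completes the proof of Theorem \ref{thm_nolag}.

\begin{example}
Let $n\ge1$, $m(x,\tau)=\lfloor(x_1+\tau)^+\rfloor$, and
\[
E=\{(x,\tau):2^{m(x,\tau)}\tau\in\Z\}.
\]
Locally $E$ lies in finitely many hyperplanes, so $|\bar E|=0$. Let $B$ have radius $r$ and put $m_0=\max_Bm$. For $(x,\tau)\in B$ and $(x',\tau')\in B^1$,
\[
(x_1+\tau)-(x_1'+\tau')\le2r-2r^p\le2.
\]
Hence $m\ge(m_0-2)^+$ on $B^1$. Thus $E$ contains $B^1\cap\{2^{(m_0-2)^+}\tau\in\Z\}$, while $E\cap B\subset\{2^{m_0}\tau\in\Z\}$. For all $s$ and $t$, it follows that
\[
L_t(B^1)\lesssim\min\{r,2^{-m_0/p}\}\lesssim_sL_s(B).
\]
So $E$ satisfies the conditions of Theorem \ref{thm_main}.

Now take $B=B((ke_1,-1),1)$ and $y=-ke_1$, with $k$ a large integer. Then $m\ge k-3$ on $B$, so $L_s(B)\lesssim2^{-k/p}$. However, $B^0+(y,0)$ does not depend on $k$. Therefore $E$ is not strongly forward median porous.
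\end{example}

For Theorem \ref{thm_end}, we use the classical fact that lacunary sums behave like sums of independent random variables. Let $\phi(\tau)=\operatorname{dist}(\tau,2\Z)$, $N_i=2^{i^2}$, and
\[
g_m(\tau)=\sum_{i=1}^m\phi(\tau/N_i)\qquad(1\le m\le\infty).
\]
These functions are nonnegative and $1$-Lipschitz for the usual metric on $\R$. Let $\Phi$ be the standard normal distribution function.

\begin{lemma}\label{lem_lac}
There are numbers $v_k$, with $v_0=v_1=0$ and $v_k\approx\sqrt k$ for $k\ge2$, such that the following holds. Given $m$ and an interval $I$, let $k$ be the largest integer in $[0,m]$ with $N_k\le|I|$, or $0$ if there is none. Then there is $c_I\in\R$ such that
\[
|M_\sigma(g_m,J)-c_I-v_k\Phi^{-1}(\sigma)|\le C_b
\]
whenever $0<b\le\sigma\le1-b$ and $J\subset I$ is an interval with $|J|\ge b|I|$. The constant $C_b$ depends only on $b$.
\end{lemma}

\begin{proof}
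The terms with $i\ge k$ have total oscillation at most $3$ on $I$. So we may assume $k\ge2$ and replace $g_m$ with $g_{k-1}$, which has period $2N_{k-1}$. The densities of its level sets in $J$ and in a period differ by at most $2N_{k-1}/|J|\le4^{1-k}/b$.

If $\tau$ is uniformly distributed in $(0,2N_{k-1})$, write $\tau=u+\sum_{i=1}^{k-1}2N_{i-1}\xi_i$, with $0\le u<2$ and integer digits $0\le\xi_i<N_i/N_{i-1}$. The digits are independent and uniformly distributed. The variables $X_i=\phi(2N_{i-1}\xi_i/N_i)$ are therefore independent, with values in $[0,1]$ and variances bounded below. Moreover, $|\phi(\tau/N_i)-X_i|\le2N_{i-1}/N_i$, so $g_{k-1}=\sum_iX_i+O(1)$.

Let $\mu_k$ and $v_k^2$ be the mean and variance of $\sum_iX_i$. By the Berry--Esseen theorem, the distribution function of $(\sum_iX_i-\mu_k)/v_k$ is uniformly within $C/v_k$ of $\Phi$. For $k$ large in terms of $b$, we obtain
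\[
M_\sigma(g_{k-1},J)=\mu_k+v_k\Phi^{-1}\bigl(\sigma+O_b(k^{-1/2})\bigr)+O(1)=\mu_k+v_k\Phi^{-1}(\sigma)+O_b(1).
\]
For the remaining $k$, all these quantities are $O_b(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_end}]
Let $g=g_\infty$. Divide each interval $[j,j+1]$, $j\in\Z$, into $2^{\lceil g(j)\rceil}$ equal parts, and let $E_0$ be the set of all their endpoints. Put $E=\R^n\times E_0$. For an interval $J$, let $\ell_J(\tau)$ be the length of the component of $J\setminus E_0$ containing $\tau$. If $B=Q\times J$ is a box, then $2\omega_B(x,\tau)^p=\ell_J(\tau)$ almost everywhere, so
\[
2L_s(B)^p=M_s(\ell_J,J).
\]
Outside the two end components of $J$, whose total length is at most $2$, we have $\log_2\ell_J=-g+O(1)$.

Write $B^\theta=Q\times J'$. Let $I$ be the smallest interval containing $J\cup J'$, and let $k$ be as in Lemma \ref{lem_lac}. Suppose first that $|I|$ is large in terms of $s$ and $\theta$. The end components shift the median parameter by at most $2/|J|=O_\theta(k^{-1/2})$. Lemmas \ref{lem_lac} and \ref{lem_med}(b) then give
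\begin{equation}\label{eq_end}
\log_2M_s(\ell_J,J)=-c_I+v_k\Phi^{-1}(s)+O_{s,\theta}(1),
\end{equation}
and the same formula holds for $J'$. Hence $L_s(B)\approx L_s(B^\theta)$.

If instead $|I|\le C_{s,\theta}$, then all gaps of $E_0$ that meet $I$ have length comparable to a single number $\ell$. End components shorter than $s|J|/2$ fill at most a proportion $s$ of $J$. It follows that both $M_s(\ell_J,J)$ and $M_s(\ell_{J'},J')$ are comparable to $\min\{\ell,|J|\}$.

Finally, if $s<t$, then \eqref{eq_end} shows that $L_t(B^\theta)/L_s(B)\to\infty$ as $|I|\to\infty$. By Theorem \ref{thm_main}, no negative power of $d_E$ belongs to any $A_q^+$.
\end{proof}

\section{The quantitative characterization}\label{sec_exp}

In this section, $L(B)=L_{1/2}(E,B)$.

\begin{definition}\label{def_exp}
Let $E\ne\emptyset$ and $|\bar E|=0$. Let $\Mu^+(E)$ be the supremum of the $\alpha\ge0$ for which there is $C$ such that
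\begin{equation}\label{eq_Mu}
\frac{|B\cap E_\ell|}{|B|}\le C\Bigl(\frac{\ell}{L(B^1)}\Bigr)^\alpha\qquad\text{for all boxes }B\text{ and }\ell>0.
\end{equation}
Let $\Nuu^+(E)\in[0,\infty]$ be the supremum of the $\beta\ge0$ for which there is $C$ such that
\begin{equation}\label{eq_Nu}
\frac{|B^1\setminus E_\ell|}{|B^1|}\le C\Bigl(\frac{L(B)}{\ell}\Bigr)^\beta\qquad\text{for all }B=B(z,r)\text{ and }0<\ell\le r.
\end{equation}
Reversing time defines $\Mu^-(E)$ and $\Nuu^-(E)$. If $|\bar E|>0$, all four exponents are $0$.
\end{definition}

The first exponent is modelled on the Muckenhoupt exponents of \cite{ALMV,PU,GU}.

\begin{proof}[Proof of Theorem \ref{thm_exp}]
If $|\bar E|>0$, no nonzero power of $d_E$ is a weight, so assume $|\bar E|=0$. For $\alpha<0$, we have $d_E^{-\alpha}\in A_q^+$ if and only if $d_E^{-|\alpha|/(q-1)}\in A_{q'}^-$. As $q'-1=1/(q-1)$, this case follows from the case $\alpha>0$ by reversing time. Let $\alpha>0$ and $\beta=\alpha/(q-1)$.

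Suppose $d_E^{-\alpha}\in A_q^+$. The $A_q^+(1)$ condition, Lemma \ref{lem_med}(a) and Lemma \ref{lem_dist} give
\[
\dashint_Bd_E^{-\alpha}\lesssim M_{3/4}(d_E,B^1)^{-\alpha}\lesssim L(B^1)^{-\alpha},\qquad
\dashint_{B^1}d_E^{\,\beta}\lesssim M_{1/2}(d_E,B)^\beta.
\]
The first estimate implies \eqref{eq_Mu} by Chebyshev's inequality. If $M_{1/2}(d_E,B)\le r$, this median is at most $2L(B)$, and the second estimate implies \eqref{eq_Nu}. Otherwise $L(B)\ge r/2$, and \eqref{eq_Nu} is trivial. Thus $\alpha\le\Mu^+(E)$ and $\beta\le\Nuu^+(E)$. By Proposition \ref{prop_known}(c), the same holds for a larger $\alpha$, so both inequalities are strict.

Conversely, suppose $\alpha<\Mu^+(E)$ and $\beta<\Nuu^+(E)$. Then \eqref{eq_Mu} and \eqref{eq_Nu} hold with larger exponents. Apply the first to $B$ and the second to $B^1$, noting that $(B^1)^1=B^3$. Splitting each integral at $\ell=L(B^1)$, we find
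\begin{align*}
\dashint_Bd_E^{-\alpha}&=\alpha\int_0^\infty\ell^{-\alpha-1}\frac{|B\cap E_\ell|}{|B|}\,d\ell\lesssim L(B^1)^{-\alpha},\\
\dashint_{B^3}\min\{d_E,r\}^\beta&=\beta\int_0^r\ell^{\beta-1}\frac{|B^3\setminus E_\ell|}{|B^3|}\,d\ell\lesssim L(B^1)^\beta.
\end{align*}
In particular, $d_E^{-\alpha}$ is a weight. The set $B\cup B^3$ has diameter at most $10r$. If $d_E\le20r$ at one of its points, then $d_E\le30\min\{d_E,r\}$ on $B^3$, and the two estimates give the $A_q^+(3)$ inequality for $B$. Otherwise $d_E$ varies by a factor of at most $2$ on $B\cup B^3$, and that inequality is immediate. Proposition \ref{prop_known}(a) completes the proof.
\end{proof}

\begin{corollary}
Let $\emptyset\ne E\subset\R^{n+1}$. Then $E$ is forward median porous if and only if $\Mu^+(E)>0$, and if and only if $\Nuu^+(E)>0$. For $\alpha>0$, we have $d_E^{-\alpha}\in\bigcup_{1<q<\infty}A_q^+$ if and only if $\alpha<\Mu^+(E)$.
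\end{corollary}

\begin{proof}
If $E$ is forward median porous, both exponents are positive by Theorems \ref{thm_main} and \ref{thm_exp}. If $\Mu^+(E)>0$, then \eqref{eq_Mu} gives $M_{1/4}(d_E,B)\gtrsim L(B^1)$, so $L_{1/4}(B)\gtrsim L_{1/2}(B^1)$ by Lemma \ref{lem_dist}. If $\Nuu^+(E)>0$, then \eqref{eq_Nu} gives $\min\{M_{3/4}(d_E,B^1),r\}\lesssim L(B)$, so $L_{2/3}(B^1)\lesssim L_{1/2}(B)$. In particular, $\Mu^+(E)>0$ implies $\Nuu^+(E)>0$, and the last assertion follows by taking $q$ large in Theorem \ref{thm_exp}.
\end{proof}

\section{Further results}\label{sec_extra}

It remains to prove the optimality assertions of Theorem \ref{thm_BMO}.

\begin{proposition}\label{prop_sharp}
Fix $\theta\ge0$ and $\theta'>0$, and let $s=1/2$ and $t=1/2+\ve$, with $\ve>0$ small. There is $f$ with $[f]_{s,t,\theta}\le C$ and
\[
\|f\|_{\PBMO(\theta')}\ge\begin{cases}c\,\ve^{-1}&\text{if }n=0,\\ c\,\ve^{-p'}&\text{if }n\ge1,\end{cases}
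\]
where $c,C>0$ do not depend on $\ve$.
\end{proposition}

\begin{proof}
If $n=0$, take $f=g_m$ with $m=\lceil\ve^{-2}\rceil$. Lemma \ref{lem_lac} gives $[f]_{s,t,\theta}\le C\ve\sqrt m+C\le C$. On long intervals, it also gives $M_{3/4}(f,B)-M_{1/4}(f,B^{\theta'})\ge c\sqrt m-C$. Now apply \eqref{eq_cheb}.

If $n\ge1$, take $f(x,\tau)=\tau+x_1/\ve$. On a box $B$ of radius $r$, this function is the sum of two independent uniform variables with ranges of lengths $a=2r/\ve$ and $b=2r^p$. Between its quartiles, the trapezoidal density of this sum is at least $1/(2\max\{a,b\})$. For $\ve\le1/4$, it follows that
\[
M_t(f,B)-M_s(f,B^\theta)\le2\ve\max\{a,b\}-2(1+\theta)r^p\le4r-r^p\le C.
\]
On the other hand,
\[
M_{3/4}(f,B)-M_{1/4}(f,B^{\theta'})\ge r/\ve-(4+2\theta')r^p.
\]
When $r^{p-1}=1/((8+4\theta')\ve)$, the right side equals $r/(2\ve)\approx\ve^{-p'}$. Again \eqref{eq_cheb} concludes the proof.
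\end{proof}

Since $p'\ge2$ exactly when $p\le2$, this completes the proof of Theorem \ref{thm_BMO}.

\begin{remark}
If $n\ge1$, Theorem \ref{thm_BMO} is false for $p=1$, that is, for Euclidean cubes. For $f=\tau+x_1/(4\ve)$, the computation above gives $[f]_{1/2,1/2+\ve,\theta}=0$. But for small $\ve$, the difference $M_{3/4}(f,B)-M_{1/4}(f,B^{\theta'})$ grows linearly with $r$, so $\|f\|_{\PBMO(\theta')}=\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGGM} H. Aimar, I. G\'omez, I. G\'omez Vargas and F. J. Mart\'in-Reyes, \emph{One-sided Muckenhoupt weights and one-sided weakly porous sets in $\R$}, J. Funct. Anal. 289 (2025), 111110.

\bibitem{ALMV} T. C. Anderson, J. Lehrb\"ack, C. Mudarra and A. V. V\"ah\"akangas, \emph{Weakly porous sets and Muckenhoupt $A_p$ distance functions}, arXiv:2209.06284.

\bibitem{GU} A. C. Goksan and I. Uriarte-Tuero, \emph{One-sided median porous sets and one-sided Muckenhoupt distance functions}, arXiv:2607.01167.

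\bibitem{G} I. G\'omez Vargas, \emph{New characterizations of Muckenhoupt $A_p$ distance weights for $p>1$}, arXiv:2507.18805.

\bibitem{KM} J. Kinnunen and K. Myyryl\"ainen, \emph{Characterizations of parabolic Muckenhoupt classes}, Adv. Math. 444 (2024), 109612.

\bibitem{KMY} J. Kinnunen, K. Myyryl\"ainen and D. Yang, \emph{John--Nirenberg inequalities for parabolic BMO}, arXiv:2202.06321.

\bibitem{KS} J. Kinnunen and O. Saari, \emph{Parabolic weighted norm inequalities and partial differential equations}, Anal. PDE 9 (2016), 1711--1736.

\bibitem{KYY1} W. Kong, D. Yang and W. Yuan, \emph{One-sided and parabolic BLO spaces with time lag and their applications to Muckenhoupt $A_1$ weights and doubly nonlinear parabolic equations}, arXiv:2602.09741.

\bibitem{KYY2} W. Kong, D. Yang and W. Yuan, \emph{Parabolic BMO spaces, Muckenhoupt weights, and reverse H\"older classes with time lag: equivalence and characterizations}, arXiv:2608.13307.

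\bibitem{KrS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. 16 (1981), 151--164.

\bibitem{LMV} H. Lahdelma, K. Myyryl\"ainen and A. V. V\"ah\"akangas, \emph{Parabolic weak porosity and parabolic Muckenhoupt distance functions}, arXiv:2604.12561.

\bibitem{PU} M. Pasquariello and I. Uriarte-Tuero, \emph{Medians, oscillations, and distance functions}, arXiv:2507.21020.

\bibitem{RT} M. S. Riveros and A. de la Torre, \emph{On the best ranges for $A_p^+$ and $RH_r^+$}, Czechoslovak Math. J. 51 (2001), 285--300.

\bibitem{S} E. Sawyer, \emph{Weighted inequalities for the one-sided Hardy--Littlewood maximal functions}, Trans. Amer. Math. Soc. 297 (1986), 53--61.

\bibitem{V} A. V. Vasin, \emph{The limit set of a Fuchsian group and Dyn'kin's lemma}, J. Math. Sci. 129 (2005), 3977--3984.

\end{thebibliography}

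\end{document}
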